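# Projective measurements are optimal for state exclusion when the ranks of the states sum to at most the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quantum state exclusion, a system is prepared in one of $n$ known states, and a measurement must name a state that was not prepared. Caves, Fuchs and Schack asked whether POVMs can do this with certainty when projective measurements cannot. Molina showed that they cannot for three pure states in three dimensions, and left open the case of $n$ pure states in $n$ dimensions. We settle that case for every $n$, as part of a result on mixed states. If the ranks of the states sum to at most the dimension $d$, then every POVM can be replaced by a projective measurement on the same space without increasing any of its $n$ error probabilities. Projections are therefore optimal for perfect, minimum-error and worst-case exclusion. The proof selects a POVM through an auxiliary optimization, splits a projective block off it, and applies induction to the rest. We also determine exactly when the equivalence fails. For prescribed ranks below $d$ with sum $r$, some family is perfectly excluded by a POVM but by no projective measurement if and only if $d<r<(n-1)d$. Finally, we find the exact dimension that a projective measurement needs, in the worst case, to exclude any number of pure states.

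## 1 Context and Motivation

Suppose that a system with state space $\mathbb C^d$ is prepared in one of the states $\rho_1,\dots,\rho_n$, with non-zero probabilities $p_1,\dots,p_n$. An agent measures it with a POVM $M=(M_1,\dots,M_n)$ and, on outcome $i$, declares that $\rho_i$ was not prepared. This task underlies the PBR theorem [1] and has applications in communication complexity [2]. Its smallest error probability is the value of the following semidefinite program (SDP) [3]:

$$
\begin{aligned}
\text{minimize:}\quad&\sum_i p_i\langle M_i,\rho_i\rangle\\
\text{subject to:}\quad&\sum_i M_i=\mathcal I,\qquad M_i\ge 0 .
\end{aligned}\tag{1}
$$

We say that $M$ *perfectly excludes* the states if $\langle M_i,\rho_i\rangle=0$ for all $i$. This is equivalent to each $M_i$ vanishing on the support of $\rho_i$. Families that admit such a POVM are also called antidistinguishable. A POVM is *projective* if its elements are orthogonal projections. Zero elements are allowed, and so are repeated states.

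The notion goes back to Caves, Fuchs and Schack [4], who studied when several state assignments for one system are compatible. They call a family PP-POVM incompatible if a POVM perfectly excludes it, and PP-ODOP incompatible if a measurement in an orthonormal basis does. The second condition amounts to perfect exclusion by a projective measurement, since each projection can be split into rank-one pieces. They found that the two notions differ for three pure qubit states and for some mixed qutrit triples, and that they agree for three qutrit states of rank two. They could not decide the case of three pure qutrit states.

Molina [5] proved that the notions agree in that case. His argument parametrizes the extremal POVMs and checks an inequality from [4] that is specific to three states. He left open the case of $n\ge4$ pure states in $n$ dimensions. He also raised the questions of imperfect exclusion, of arbitrary priors, and of how to turn an excluding POVM into a projective one. A partial result appears in [3, 6]: for linearly independent pure states, an optimal POVM is projective if all of its $n$ error terms are positive. That hypothesis rules out perfect exclusion.

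Later work has clarified when an excluding POVM exists. It includes algebraic conditions [7], a characterization through the factor width of the Gram matrix [8], and solutions for group orbits [9, 10]. The number of rank-one terms in factor-width decompositions is studied in [11], with exact answers for small and for specially structured matrices. To our knowledge, this literature does not settle the comparison with projections in general dimension.

Our first result does so, for mixed as well as pure states.

**Theorem 1.** *Let $S_1,\dots,S_n$ be subspaces of $\mathbb C^d$ with $\sum_i\dim S_i\le d$. For every POVM $M$ on $\mathbb C^d$ there is a projective measurement $P$ on $\mathbb C^d$ such that*

$$
s^*P_is\le s^*M_is\qquad\text{for all } i \text{ and all } s\in S_i .\tag{2}
$$

Take $S_i$ to be the support of $\rho_i$. Whenever $\sum_i\operatorname{rank}\rho_i\le d$, we obtain $\langle P_i,\rho_i\rangle\le\langle M_i,\rho_i\rangle$ for all $i$ simultaneously. Projective measurements then attain the optimum of (1) for every prior, and also the optimal worst-case error. No ancilla or randomization is used. In particular, **PP-ODOP = PP-POVM for any $n\le d$ pure states in $d$ dimensions**. The theorem of [5] is the case $n=d=3$.

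Our second result decides the question for every list of ranks. A state of full rank can only be excluded by a zero operator, so such states may be discarded.

**Theorem 2.** *Let $1\le r_1,\dots,r_n\le d-1$ and $r=\sum_i r_i$. There are states of ranks $r_1,\dots,r_n$ on $\mathbb C^d$ that are perfectly excluded by a POVM, but by no projective measurement, if and only if*

$$
d<r<(n-1)d .
$$

When projections on $\mathbb C^d$ do not suffice, one can ask how far the space must be enlarged. The analogous question for unambiguous discrimination is studied in [12]. Let $D(n,d)$ be the least $D\ge d$ such that every perfectly excludable family of $n$ pure states in $\mathbb C^d$ is perfectly excluded by a projective measurement on $\mathbb C^D\supseteq\mathbb C^d$.

**Theorem 3.** *For $d\ge2$ we have $D(n,d)=\max\{d,\min\{n,c_d\}\}$, where $c_2=4$ and $c_d=d^2-1$ for $d\ge3$.*

Theorem 1 is a counterpart of the theorems of Kennedy [13] and Eldar [14], which say that optimal discrimination of linearly independent states is projective. Like [3, 6, 14], we use a dual operator to constrain the POVM. For discrimination, that operator is invertible on the span of the states. For perfect exclusion, the dual of (1) is solved by the zero operator, which gives no information. The new step is to optimize a different quantity, chosen so that one outcome can be eliminated on the kernel of the resulting dual operator.

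Section 2 proves the three theorems, and Section 3 discusses extensions. We write $\langle A,B\rangle=\operatorname{Tr}(A^*B)$, and $\operatorname{im}A$ for the image of $A$. Subspaces are *independent* if their sum is direct, with zero subspaces allowed. Other notation follows [15].

## 2 Main derivation

### 2.1 Restrictions that can be imposed on a POVM without increasing any of its errors

In this subsection $S_1,\dots,S_n$ are independent, $n\ge2$ and $d\ge1$. Let $\Pi_i$ be the orthogonal projection onto $S_i$. Given the POVM $M$, define the closed convex sets

$$
\mathcal D_i=\{X\ge0:\ \Pi_iX\Pi_i\le\Pi_iM_i\Pi_i\}.
$$

Condition (2) says that $P_i\in\mathcal D_i$ for all $i$. Among the POVMs that satisfy this condition, we choose one that gives outcome 1 as often as possible on $S_2$:

$$
\begin{aligned}
\text{maximize:}\quad&\langle\Pi_2,X_1\rangle\\
\text{subject to:}\quad&\sum_iX_i=\mathcal I,\qquad X_i\in\mathcal D_i .
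\end{aligned}\tag{3}
$$

The feasible set is compact and contains $M$. Let $N$ be an optimal solution, with value $\nu$. Its structure follows from six observations.

**1. There are multipliers for (3).** The convex set

$$
\Big\{\Big(\sum_iX_i,\ \langle\Pi_2,X_1\rangle\Big):X_i\in\mathcal D_i\Big\}
$$

is disjoint from the ray $\{(\mathcal I,t):t>\nu\}$. By the finite-dimensional separation theorem, there are a Hermitian $Y$ and a real $\alpha$, not both zero, such that

$$
\alpha\langle\Pi_2,X_1\rangle-\sum_i\langle Y,X_i\rangle\le\alpha t-\operatorname{Tr}Y
$$

for all $X_i\in\mathcal D_i$ and all $t>\nu$. Letting $t\to\infty$ shows that $\alpha\ge0$. Put

$$
Y_1=Y-\alpha\Pi_2,\qquad Y_i=Y\quad(i\ge2).
$$

Letting $t\to\nu$ gives $\sum_i\langle Y_i,X_i\rangle\ge\sum_i\langle Y_i,N_i\rangle$. The $X_i$ vary independently, so each $N_i$ minimizes $\langle Y_i,\cdot\rangle$ over $\mathcal D_i$. We allow $\alpha=0$, so strict feasibility of (3) is not needed.

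**2. Minimality gives two local conditions.** Let $B=(\mathcal I-\Pi_i)Y_iN_i$. Since $\Pi_iB=0$, the operator $(\mathcal I+tB)N_i(\mathcal I+tB)^*$ belongs to $\mathcal D_i$ for every real $t$. The derivative at $t=0$ of its inner product with $Y_i$ is

$$
2\operatorname{Re}\operatorname{Tr}(B^*Y_iN_i)=2\operatorname{Tr}(B^*B).
$$

This derivative must vanish. Hence $B=0$, which means that

$$
Y_i(\operatorname{im}N_i)\subseteq S_i\qquad\text{for all }i.\tag{4}
$$

Next, if $u\in\operatorname{im}N_2$, then $N_2-tuu^*\in\mathcal D_2$ for small $t>0$. Therefore

$$
u^*Yu\le0\qquad\text{for all }u\in\operatorname{im}N_2.\tag{5}
$$

**3. A sum of vectors from the images of the $N_i$ lies in $\ker Y$ only if each term does.** Write $K=\ker Y$ and $R=K^\perp=\operatorname{im}Y$. We claim that

$$
u_i\in\operatorname{im}N_i\ \text{ and }\ \sum_iu_i\in K
\quad\Longrightarrow\quad
u_1,\dots,u_n\in K\ \text{ and }\ \alpha\Pi_2u_1=0.\tag{6}
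$$

To see this, expand

$$
0=Y\sum_iu_i=Y_1u_1+(\alpha\Pi_2u_1+Yu_2)+\sum_{i\ge3}Yu_i .
$$

By (4), the terms on the right lie in $S_1,S_2,\dots,S_n$, respectively. Independence makes all of them zero, so

$$
Yu_1=\alpha\Pi_2u_1=-Yu_2,\qquad Yu_i=0\quad(i\ge3).
$$

If $\alpha=0$, this proves (6). If $\alpha>0$, we use $Yu_1=-Yu_2$ twice and then (5):

$$
\alpha\|\Pi_2u_1\|^2=u_1^*Yu_1=-u_1^*Yu_2=u_2^*Yu_2\le0 .
$$

Thus $\Pi_2u_1=0$, and (6) again follows.

**4. The POVM $N$ is block diagonal.** For $k\in K$, apply (6) to $u_i=N_ik$, whose sum is $k$. We obtain $N_ik\in K$ for all $i$, and

$$
\alpha\Pi_2N_1k=0\qquad\text{for all }k\in K.\tag{7}
$$

Since $N_i$ is Hermitian, it also preserves $R$. Hence $N_i=N_i^R\oplus N_i^K$, where $N^R$ and $N^K$ are POVMs on $R$ and $K$.

**5. The block $N^R$ is projective.** Fix $j$ and $x\in R$, and set $u_i=N_i(N_jx-\delta_{ij}x)$. These vectors sum to zero, so (6) gives $(N_j^2-N_j)x=u_j\in K$. This vector also lies in $R$, and so it is zero.

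**6. Independence passes to $K$.** Let $Q$ be the orthogonal projection onto $K$. We claim that $QS_2,\dots,QS_n$ are independent, and that $QS_1,\dots,QS_n$ are independent if $\alpha=0$.

The images of the $N_i$ span $\mathbb C^d$, so $R=\sum_iY(\operatorname{im}N_i)$. Together with (4), this gives

$$
R=\big(R\cap(S_1+S_2)\big)\oplus\bigoplus_{i\ge3}(R\cap S_i).
$$

When $\alpha=0$, it gives the finer decomposition $R=\bigoplus_i(R\cap S_i)$.

Now suppose that $s_i\in S_i$ and $\sum_iQs_i=0$, so that $\sum_is_i\in R$. By uniqueness of decomposition along the $S_i$, we have $s_1+s_2\in R$ and $s_i\in R$ for $i\ge3$. If $s_1=0$ or $\alpha=0$, it follows that every $s_i$ lies in $R$. Then every $Qs_i$ is zero, which proves the claim.

### 2.2 Verification that the remaining block can be made projective

We first prove Theorem 1 for independent subspaces, by induction on $d+n$. The cases $d=0$ and $n=1$ are trivial. Otherwise, take $N$, $Y$, $\alpha$ and $K$ as above.

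It is enough to find a projective measurement $P'$ on $K$ such that

$$
(Qs)^*P_i'(Qs)\le(Qs)^*N_i^K(Qs)\qquad\text{for all }i\text{ and all }s\in S_i.\tag{8}
$$

Indeed, $P_i=N_i^R\oplus P_i'$ is then projective by observation 5, and it satisfies $s^*P_is\le s^*N_is\le s^*M_is$ on $S_i$. There are two cases.

- **If $\alpha=0$, the dimension decreases.** Here $Y\ne0$, so $\dim K<d$. The subspaces $QS_1,\dots,QS_n$ are independent by observation 6. The induction hypothesis, applied to $N^K$, gives $P'$.

- **If $\alpha>0$, the number of outcomes decreases.** By (7), every $s\in S_2$ satisfies
  $$
  (Qs)^*N_1^K(Qs)=s^*\Pi_2N_1Qs=0 .
  $$
  We may therefore merge outcome 1 into outcome 2 on $K$ without changing the quadratic form of the second element on $QS_2$. Apply the induction hypothesis to the POVM
  $$
  (N_1^K+N_2^K,\ N_3^K,\ \dots,\ N_n^K)
  $$
  and the independent subspaces $QS_2,\dots,QS_n$. This gives $P_2',\dots,P_n'$, and setting $P_1'=0$ yields (8).

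Now let the subspaces be arbitrary, with $\sum_i\dim S_i\le d$. Choose matrices $A_i$ whose columns form a basis of $S_i$. The matrix $(A_1\ \cdots\ A_n)$ has at most $d$ columns, so it is a limit of matrices $(A_1^{(t)}\ \cdots\ A_n^{(t)})$ of full column rank. The independent case provides projective measurements $P^{(t)}$ with

$$
A_i^{(t)*}\big(M_i-P_i^{(t)}\big)A_i^{(t)}\ge0\qquad\text{for all }i .
$$

The set of projective measurements with $n$ outcomes is compact, so a subsequence converges to one of them, say $P$. In the limit $A_i^*(M_i-P_i)A_i\ge0$, which is (2). This proves Theorem 1. ∎

### 2.3 Construction of pure states that admit only one excluding POVM

The lower bounds in Theorems 2 and 3 both rest on the following family.

**Lemma 4.** *Let $k\ge2$ and $k+1\le m\le k^2-1$. There are pure states $\psi_1,\dots,\psi_m\in\mathbb C^k$ that are perfectly excluded by exactly one POVM. It has the form $(w_1w_1^*,\dots,w_mw_m^*)$ with all $w_j\neq0$. If $m=k+1$, any $k$ of the vectors $w_j$ are linearly independent.*

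*Proof.* Let $J=\operatorname{diag}(-1,1,\dots,1)$, and call a non-zero vector $x$ *null* if $x^*Jx=0$. We proceed in four steps.

1. The matrices $xx^*$ with $x$ null span a real space of dimension $k^2-1$. To see this, suppose that a Hermitian matrix $\begin{pmatrix}\beta&b^*\\b&C\end{pmatrix}$ is orthogonal to all of them. Taking $x=(1,y)$ gives
   $$
   \beta+2\operatorname{Re}(b^*y)+y^*Cy=0
   $$
   for every unit vector $y\in\mathbb C^{k-1}$. Varying the phase of $y$ shows that $b=0$, and then $C=-\beta\mathcal I$. The orthogonal complement of the span therefore consists of the multiples of $J$.

2. Choose distinct complex numbers $\zeta_1,\dots,\zeta_{k+1}$ of modulus one, and set
   $$
   x_j=(\sqrt{k-1},\ \zeta_j,\ \zeta_j^2,\ \dots,\ \zeta_j^{k-1}).
   $$
   These vectors are null, and any $k$ of them are independent by the Vandermonde determinant.

   The matrices $x_jx_j^*$ are also independent. Indeed, suppose $\sum_lt_lx_lx_l^*=0$ and fix $j$. Apply this sum to a vector that is orthogonal to one of the other $x_l$ but not to $x_j$. The result is a linear relation among $k$ of the vectors, which forces $t_j=0$.

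   By step 1, we can add null vectors $x_{k+2},\dots,x_m$ while keeping the matrices $x_jx_j^*$ independent.

3. The matrix $F=\sum_jx_jx_j^*$ is positive definite. Define
   $$
   w_j=F^{-1/2}x_j,\qquad W=F^{1/2}JF^{1/2},\qquad \psi_j=\frac{Ww_j}{\|Ww_j\|}.
   $$
   Then $\sum_jw_jw_j^*=\mathcal I$ and $w_j^*Ww_j=0$. Thus the POVM $(w_jw_j^*)_j$ perfectly excludes the $\psi_j$, and $\operatorname{Tr}W=\sum_jw_j^*Ww_j=0$.

4. Let $v\perp\psi_j$ and $x=F^{1/2}v$, so that $x^*Jx_j=0$. The first coordinate of a null vector is non-zero, so we can write $x=cx_j+x'$, where $x'$ has first coordinate zero. Then $x'^*Jx_j=0$, and
   $$
   v^*Wv=x^*Jx=\|x'\|^2\ge0 ,
   $$
   with equality only if $v$ is a multiple of $w_j$.

   If $L$ is any perfectly excluding POVM, the terms of $\sum_j\langle W,L_j\rangle=\operatorname{Tr}W=0$ are therefore non-negative. They all vanish, which forces $L_j=t_jw_jw_j^*$ for some $t_j\geq0$. The matrices $w_jw_j^*$ are independent, so every $t_j$ equals 1. ∎

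The normalization by $F^{-1/2}$ is a standard way of producing extremal rank-one POVMs; see [16]. When $m=k+1$ and the $\zeta_j$ are the $m$-th roots of unity, the states are an equality case of the circulant criterion in [8].

### 2.4 Verification that a gap occurs exactly when $d<r<(n-1)d$

We now prove Theorem 2. If $r\le d$, there is no gap by Theorem 1.

If $r\ge(n-1)d$, every perfectly excluding POVM satisfies

$$
\sum_i\operatorname{rank}M_i\le\sum_i(d-r_i)\le d .
$$

Its spectral decompositions write $\mathcal I$ as a sum of at most $d$ terms $yy^*$. The vectors $y$ must then form an orthonormal basis, so $M$ is itself projective.

Assume from now on that $d<r<(n-1)d$, which implies $n\ge3$ and $d\ge2$. Order the ranks so that $r_1\le\dots\le r_n$, and put

$$
m=\min\{n,d+1\},\qquad k=m-1,\qquad e=d-k .
$$

Thus $k\ge2$ and $e\ge0$. We construct the supports $S_j$ inside $\mathbb C^k\oplus\mathbb C^e$.

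**1. Dividing the ranks between the two summands.** Both $\sum_{j\le m}r_j$ and $\sum_{j\le m}(d-r_j)$ are at least $d+1$. This is the hypothesis if $m=n$. If $m=d+1$, it holds because every term is at least 1. Subtracting $m$ gives

$$
\sum_{j\le m}(r_j-1)\ge e,\qquad\sum_{j\le m}(d-r_j-1)\ge e.\tag{9}
$$

Let $\ell_j=\max\{0,r_j-k+1\}$ and $h_j=\min\{e,r_j-1\}$. We have $\ell_j\le h_j$ because $k\ge2$ and $1\le r_j\le d-1$. Also, $e-\ell_j=\min\{e,d-r_j-1\}$.

Capping non-negative terms at $e$ preserves the inequalities in (9). Hence $\sum_{j\le m}h_j\ge e$ and $\sum_{j\le m}\ell_j\le(m-1)e$. We can therefore choose integers $b_j\in[\ell_j,h_j]$ whose sum is $\max\{e,\sum_{j\le m}\ell_j\}$. They satisfy

$$
0\le b_j\le e,\qquad 1\le r_j-b_j\le k-1,\qquad e\le\sum_{j\le m}b_j\le(m-1)e .
$$

**2. Choosing the supports.** Take $\psi_j,w_j\in\mathbb C^k$ from Lemma 4, with $m=k+1$. Choose a subspace $U_j\subseteq\mathbb C^k$ of dimension $r_j-b_j$ such that $\psi_j\in U_j\subseteq w_j^\perp$.

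List the standard basis vectors of $\mathbb C^e$ cyclically. Let $Z_1$ be the span of the first $b_1$ entries of the list, $Z_2$ the span of the next $b_2$, and so on. Then $\dim Z_j=b_j$, and each basis vector belongs to at least one and at most $m-1$ of the $Z_j$.

Set $S_j=U_j\oplus Z_j$ for $j\le m$. For $j>m$, let $S_j$ be any subspace of dimension $r_j$ that contains $S_1$. Let $\rho_j$ be any state with support $S_j$.

**3. A POVM excludes these states.** Assign each basis vector of $\mathbb C^e$ to an index $j\le m$ for which it does not belong to $Z_j$. Let $E_j$ project onto the span of the vectors assigned to $j$. The POVM with $M_j=w_jw_j^*\oplus E_j$ for $j\le m$, and $M_j=0$ for $j>m$, excludes the states perfectly.

**4. No projective measurement excludes them.** Suppose that $P$ does. Since $S_1\subseteq S_j$ for $j>m$, we can merge those outcomes into outcome 1 and assume that only $P_1,\dots,P_m$ occur.

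Let $V$ be the inclusion of $\mathbb C^k$ in $\mathbb C^d$. The POVM $(V^*P_jV)_j$ perfectly excludes the $\psi_j$, so $V^*P_jV=w_jw_j^*$ by Lemma 4. Consequently $P_jV=u_jw_j^*$ for a unit vector $u_j\in\operatorname{im}P_j$, and $V^*u_j=w_j$.

Write $u_j=w_j\oplus z_j$. The $u_j$ are orthonormal, so the Gram matrix of the $z_j$ is $\mathcal I-G$, where $G$ is the Gram matrix of the $w_j$. Since $\sum_jw_jw_j^*=\mathcal I$, the matrix $G$ is a projection of rank $k=m-1$. Hence $\mathcal I-G$ projects onto the one-dimensional space of linear relations among the $w_j$.

A non-zero relation has no zero coefficient, because any $k$ of the $w_j$ are independent. The $z_j$ are therefore all non-zero multiples of a single vector $z\ne0$. But $u_j\perp S_j$ implies $z\perp Z_j$ for every $j\le m$, and the $Z_j$ span $\mathbb C^e$. This contradiction proves Theorem 2. ∎

The same examples show that the rank condition is sharp for minimum-error exclusion.

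**Corollary 5.** *Let $n\ge3$, $d\ge2$ and $1\le r_i\le d$. A projective measurement attains the optimum of (1) for every ensemble with ranks $r_1,\dots,r_n$ if and only if $\sum_ir_i\le d$.*

*Proof.* Sufficiency is Theorem 1. If $\sum_ir_i>d$, choose $1\le r_i'\le r_i$ with sum $r'=\max\{n,d+1\}$. Then $r_i'\le d-1$ and $d<r'<(n-1)d$.

Give the family from Theorem 2, with ranks $r_i'$, the uniform prior. Its POVM error is zero, while its projective error is positive by compactness. Both optimal errors are continuous in the states. The gap therefore survives a small perturbation that raises each rank to $r_i$. ∎

### 2.5 The dimension needed for a projective measurement on pure states

We next prove Theorem 3, starting with the upper bounds.

If a POVM perfectly excludes $n$ pure states in $\mathbb C^d$, extend it to $\mathbb C^{\max\{d,n\}}$ by giving the added subspace to outcome 1. Theorem 1 then shows that $D(n,d)\le\max\{d,n\}$.

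For the other upper bound, let $\mathcal X_i$ be the set of rank-one projections that annihilate $\psi_i$, and let $\mathcal X=\bigcup_i\mathcal X_i$. Perfect excludability means that $\mathcal I/d$ lies in the convex hull of $\mathcal X$, inside an affine space of real dimension $d^2-1$.

For $d=2$, Carathéodory's theorem expresses $\mathcal I/d$ using at most four points of $\mathcal X$. For $d\ge3$, each $\mathcal X_i$ is connected and any two of them meet, so $\mathcal X$ is compact and connected. Fenchel's refinement of Carathéodory's theorem [17] states that every point in the convex hull of a compact connected subset of $\mathbb R^q$ is a convex combination of at most $q$ of its points. Here $q=d^2-1$.

In both cases we obtain $\mathcal I=\sum_{l=1}^{c_d}y_ly_l^*$, where each $y_l$ is orthogonal to one of the states and zero vectors are allowed. The matrix with columns $y_l$ has orthonormal rows, so it can be completed to a unitary matrix of size $c_d$. The columns of that unitary form an excluding orthonormal basis of $\mathbb C^{c_d}$. Thus $D(n,d)\le c_d$.

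For the lower bound, we may assume that $n>d$. Put $m=\min\{n,c_d\}$. There are $m$ pure states in $\mathbb C^d$ whose only perfectly excluding POVM has $m$ non-zero elements:

- If $m\le d^2-1$, this is Lemma 4.
- If $d=2$ and $m=4$, take states whose Bloch vectors form a regular tetrahedron. The $j$-th element of an excluding POVM must be a multiple of $\mathcal I-\psi_j\psi_j^*$. These four matrices are independent and sum to $2\mathcal I$, so every multiple is $1/2$.

Repeat some of these states to obtain a family of size $n$. Given an excluding projective measurement on $\mathbb C^D$, merge the outcomes that belong to equal states. Its compression to $\mathbb C^d$ is then the unique excluding POVM. It therefore has $m$ non-zero, mutually orthogonal projections, so $D\ge m$. This proves Theorem 3. ∎

## 3 Perspectives for generalization

### 3.1 Consequences for the quadratic programming formulation

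Molina [5] describes projective exclusion of $n$ pure states in $\mathbb C^n$ through $\binom{2n-1}{n}$ quadratically constrained quadratic programs, one for each way of assigning states to basis vectors. Only the bijective assignment is needed.

To see this, take $P$ from Theorem 1. If some $P_j$ is zero, another element $P_i$ has rank at least two, so its image contains a unit vector $v\perp\psi_j$. Moving $vv^*$ from $P_i$ to $P_j$ increases no error. After finitely many such moves, every element has rank one. Hence, for all priors,

$$
\min_{\substack{v_1,\dots,v_n\\ \text{orthonormal}}}\ \sum_ip_i|v_i^*\psi_i|^2
=\min_{M\ \text{POVM}}\ \sum_ip_i\,\psi_i^*M_i\psi_i .
$$

The SDP (1) is thus an exact relaxation of this non-convex program. In particular, for $n$ pure states in $\mathbb C^n$, requiring all elements of a perfectly excluding POVM to be non-zero costs nothing.

### 3.2 A direct generalization to costs of either sign

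The positivity of the operators $p_i\rho_i$ in (1) is not essential.

**Corollary 6.** *If $C_1,\dots,C_n$ are Hermitian operators on $\mathbb C^d$ with $\sum_i\operatorname{rank}C_i\le d$, then a projective measurement minimizes $\sum_i\langle C_i,M_i\rangle$ over all POVMs.*

*Proof.* We may assume $n\ge2$. Both minima are continuous in the $C_i$, so by perturbation we may also assume that the subspaces $S_i=\operatorname{im}C_i$ are independent.

Let $N$ be an optimal POVM. By the standard optimality conditions [15, 18], there is a Hermitian $Y$ with $YN_i=C_iN_i$ for all $i$. Thus (4) holds with $\alpha=0$. In that case observations 3–6 use nothing else. So $N=N^R\oplus N^K$, the block $N^R$ is projective, and the $QS_i$ are independent.

For $k\in K$ we have $C_iN_ik=YN_ik=0$. Hence $N_i^K$ contributes no cost and vanishes on $QS_i$. Theorem 1 gives a projective measurement $P'$ on $K$ whose elements also vanish on the $QS_i$, and so contribute no cost either. Then $N^R\oplus P'$ is projective and optimal. ∎

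Taking $C_i=-p_i\rho_i$ recovers the existence of an optimal projective measurement in the discrimination theorems of [13, 14]. The corollary also covers tasks in which some outcomes identify a state and others exclude one.

### 3.3 Other considerations

For independent supports, the proof of Theorem 1 is a procedure of the kind asked for in [5]. Each round solves (3), finds its multipliers, and removes either a subspace or an outcome, so there are fewer than $d+n$ rounds. We have assumed exact solutions throughout, and have not analyzed the numerical stability of computing the kernels.

Theorem 2 is complete as a statement about ranks. Within the range $d<r<(n-1)d$, it remains to characterize the individual families for which projections suffice. Another open question is the mixed-state version of Theorem 3. The padding argument of Section 2.5 gives the upper bound $\max\{d,r\}$ on the required dimension, and Theorem 2 shows that it is attained when $r=d+1$ and $n\ge3$. We do not know the exact value for general ranks.
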